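\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MC}{\mathtt{MC}}
\newcommand{\SV}{\mathtt{SV}}
\newcommand{\last}{\mathtt{last}}

\title{Incentives for Early Arrival in Cost Sharing in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online cost sharing game, players join a coalition one at a time, and after every arrival its cost is divided among those present. Zhang \textit{et al.}~\cite{zhang} proved that, for every monotone cost function, this can be done so that no share ever rises, nobody gains by arriving later, and each player pays her Shapley value on average over all arrival orders. Their mechanism takes exponential time, and they left the design of a polynomial time mechanism open.

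We solve this problem. Our mechanism is deterministic and has all three properties exactly, for every monotone cost function. On $n$ players it reads the costs of $(n^3+5n)/6$ coalitions and performs $O(n^3\log n)$ operations in total. Its core is a new rule for 0-1 valued games, the \emph{delayed last trigger cost sharing mechanism (DLT-CS)}, which inspects coalitions determined by arrival positions alone. One set of queries therefore serves all level sets of a general cost function. We also prove that any mechanism with the three properties whose queries are determined by positions needs $\Omega(n^{5/2})$ of them, and that the earlier mechanism needs all $2^n-1$.
\end{abstract}

\section{Introduction}

Suppose that customers sign up one after another for a shared service, and that the provider must cover its cost at all times without knowing who will come next. A customer will hesitate to sign up if her bill may grow later, and she will wait if waiting makes it smaller. The provider would also like the bills to reflect how much cost each customer causes. These concerns lead to three requirements: shares never increase (\emph{online individual rationality}, OIR), delaying never lowers a player's share (\emph{incentives for early arrival}, I4EA), and the expected share under a uniformly random order is the Shapley value (\emph{Shapley fairness}, SF).

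Zhang \textit{et al.}~\cite{zhang} showed that the three requirements are compatible for every monotone cost function. They solve 0-1 valued games by shuffling the arrival order, write a general cost function as a weighted sum of 0-1 valued ones, and add up the results. The sum may have exponentially many terms, and their paper closes by asking for a polynomial time mechanism. A better implementation cannot provide one. As we show, their shuffle can behave differently on every term, so that a single share depends on the cost of every coalition.

We answer the question with a different rule for 0-1 valued games. Look at the coalition just before its cost becomes $1$, and charge the \emph{last} player who could have caused the jump. This rule is OIR and SF. It violates I4EA, but in each order only one player, the \emph{leader}, can be the cause. We repair it by treating the leader as if she had arrived a suitable number of places later. The repaired rule only examines prefixes of the order with at most one player removed and one added.

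Our contributions are the following.
\begin{itemize}
\item For every monotone cost function we give a deterministic, anonymous mechanism that is OIR, I4EA, and SF. It makes $(n^3+5n)/6$ value queries and $O(n^3\log n)$ operations over all $n$ arrivals (Theorem~\ref{thm:main}). It never charges a player more than $1+\binom n2$ times her largest marginal cost.
\item Every mechanism in the class of~\cite{zhang} needs $2^n-1$ queries, and charges a player $2^{n-1}$ times her marginal cost on some additive game (Proposition~\ref{prop:old}).
\item Our queries depend only on arrival positions. Among such mechanisms, their number is optimal up to a factor of $O(\sqrt n)$ (Theorem~\ref{thm:lower}).
\end{itemize}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:01} treats 0-1 valued games, Section~\ref{sec:general} treats general cost functions, and Section~\ref{sec:lower} proves the lower bounds.

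\subsection{Other Related Work}

The three properties originate in the work of Ge \textit{et al.}~\cite{ge} on sharing \emph{values}, where they cannot always be met together. We use their decomposition of a monotone function into level sets. The idea of proving SF through a bijection on arrival orders is taken from~\cite{zhang}.

Later work has mainly concerned value sharing. Ge, Zhang, and Zhao~\cite{evs} study fairness within a single order in 0-1 valued games. Aziz, Guo, and Sun~\cite{aziz} introduce participation axioms and study query complexity, obtaining rules with $O(n^2)$ queries as well as exponential lower bounds. They also describe how the extended version of~\cite{ge} evaluates its rule through thresholds without listing the decomposition. We use thresholds in the same way, and our Proposition~\ref{prop:old} follows their method of comparing games that differ on one coalition. In those value sharing rules, each increment is assigned once and for all. In cost sharing, a charge may be passed on at every later arrival, and the difficulty is to control these handovers at all thresholds together.

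Lim~\cite{lim} removes incentives to delay in a related model by allowing signed payments, whereas shares here must be non-negative. Brenner and Sch\"afer~\cite{brenner} study online cost sharing where players may misreport their valuations.

\section{The Model}\label{sec:model}

We use the model of~\cite{zhang}. A game $(N,c,\pi)$ consists of a set $N$ of $n$ players, a cost function $c:2^N\to\mathbb R_{\ge0}$, and an arrival order $\pi=[\pi_1,\dots,\pi_n]\in\Pi(N)$. Throughout, $c(\emptyset)=0$ and $c$ is monotone. We write $P_k=\{\pi_1,\dots,\pi_k\}$ for the prefix of length $k$, and $S+x$, $S-x$ for adding and removing a player. The order $\sigma$ followed by $y$ is written $\sigma y$.

\begin{definition}
The \textbf{marginal cost} of $i=\pi_k$ in $\pi$ is $\MC_i(c,\pi)=c(P_k)-c(P_{k-1})$. Her \textbf{Shapley value}~\cite{shapley} is $\SV_i(c)=\frac1{n!}\sum_{\pi\in\Pi(N)}\MC_i(c,\pi)$.
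\end{definition}

\begin{definition}
An \textbf{online cost sharing mechanism} $\phi$ assigns to every game shares $\phi_i(N,c,\pi)\ge0$ that sum to $c(N)$. After $k$ arrivals it is applied to the game restricted to $P_k$. The mechanism is
\begin{itemize}
\item \textbf{OIR} if no player's share increases when a new player arrives;
\item \textbf{I4EA} if no player's share decreases when she moves to a later position, the relative order of the others being fixed;
\item \textbf{SF} if $\frac1{n!}\sum_{\pi\in\Pi(N)}\phi_i(N,c,\pi)=\SV_i(c)$ for all $i\in N$.
\end{itemize}
\end{definition}

The properties are required for all games under consideration, and so also for restrictions to subsets of the players. For I4EA it suffices to check moves by one place. A player $i$ is \emph{null} if $c(S+i)=c(S)$ for all $S$. Since shares are non-negative, an SF mechanism charges a null player $0$ in every order. A mechanism is \emph{anonymous} if renaming the players just renames the shares.

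The cost function is accessed through \emph{value queries}, each returning $c(S)$ for a set $S$ of players who have arrived. Running time counts additions, subtractions, comparisons, and bookkeeping steps.

\begin{definition}
A mechanism is \textbf{oblivious} if there are families $\mathcal F_1\subseteq\mathcal F_2\subseteq\cdots$, with $\mathcal F_m\subseteq2^{\{1,\dots,m\}}$, such that the shares after $m$ arrivals are determined by the order and the values $c(\{\pi_j:j\in F\})$ for $F\in\mathcal F_m$. It makes $|\mathcal F_n|$ queries on $n$ players.
\end{definition}

\section{0-1 Valued Cost Functions}\label{sec:01}

In this section $c$ takes only the values $0$ and $1$. We call a set \emph{free} if its cost is $0$ and \emph{costly} otherwise. If $N$ is free, nobody pays. If $N$ is costly, our rules select a single \emph{payer}, whose share is $1$. Section~\ref{sec:last} presents a first attempt, Section~\ref{sec:dlt} repairs it, and Section~\ref{sec:proofs} contains the proofs.

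\subsection{Charging the Last Trigger}\label{sec:last}

\begin{definition}
A player $x\in N\setminus S$ is a \textbf{trigger} of $S$ if $S$ is free and $S+x$ is costly. The set of triggers of $S$ is $Q(S)$.
\end{definition}

A trigger of $S$ cannot belong to a free superset of $S$. Hence
\begin{equation}\label{eq:mono}
S\subseteq S'\text{ and }S'\text{ free}\quad\Longrightarrow\quad Q(S)\subseteq Q(S').
\end{equation}
For an order $\pi$ of a costly set $N$, let $M(\pi)$ be its longest free prefix. The first member of $Q(M(\pi))$ to arrive comes right after $M(\pi)$. She is the \emph{marginal player}, the only player with marginal cost $1$. Let $\last(\pi)$ be the last member of $Q(M(\pi))$ to arrive.

\begin{lemma}\label{lem:last}
Let $N$ be costly.
\begin{enumerate}[(a)]
\item Each player equals $\last(\pi)$ in as many orders $\pi$ as she is the marginal player.
\item Suppose $|Q(M(\pi))|\ge2$, and let $\pi'$ arise from $\pi$ by moving $\last(\pi)$ one place later. Then $\pi$ and $\pi'$ agree in their first $|M(\pi)|+1$ positions, and $\last(\pi')=\last(\pi)$.
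\item If $\sigma$ is an order of a costly set $N-y$, then $\last(\sigma y)\in\{\last(\sigma),y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exchange the positions of the marginal player and $\last(\pi)$. The prefix $M(\pi)$ is still followed by a trigger, so it remains the longest free prefix, and its triggers occupy the same set of positions. The exchange is thus an involution of $\Pi(N)$ that interchanges the two roles.

(b) The player moved is not the marginal player, so she comes after position $|M(\pi)|+1$. Thus $M(\pi')=M(\pi)$, and she is still its last trigger.

(c) We have $M(\sigma y)=M(\sigma)$, and the only possible new trigger is $y$.
\end{proof}

So charging $\last(\pi)$ is SF and OIR, and a payer can escape by waiting only if she is the sole trigger. This does happen.

\begin{example}\label{ex:abc}
Take the game from~\cite{zhang} with $N=\{A,B,C\}$, in which a set is costly if it contains $A$ or both of $B$ and $C$. In $[A,B,C]$ the longest free prefix is empty and $A$ is its sole trigger, so $A$ pays. In $[B,A,C]$ the longest free prefix is $\{B\}$, with triggers $A$ and $C$, so $C$ pays. Player $A$ gains by waiting.
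\end{example}

In the example, as $A$ moves through the positions, she pays at the beginning and at the end but not in the middle. A cyclic shift of the outcomes along these positions moves all of her payments to the end and preserves everyone's total. We now do this in general.

\subsection{Delayed Last Trigger Cost Sharing Mechanism}\label{sec:dlt}

\begin{definition}\label{def:leader}
Let $\pi$ be an order of a costly set $N$, and let $a$ be the least index with $Q(P_a)\ne\emptyset$. If $Q(P_a)=\{s\}$, we call $s$ the \textbf{leader} of $\pi$. Otherwise $\pi$ has no leader.

Given a leader $s$, let $\rho$ be $\pi$ with $s$ deleted, and let $R_b$ be the set of the first $b$ players of $\rho$, for $0\le b\le n-1$. The \textbf{delay} $d$ is the number of indices $b$ with $Q(R_b)=\{s\}$.
\end{definition}

The index $a$ exists because $M(\pi)$ has a trigger. We write $\pi^j$ for the order obtained by inserting $s$ into $\rho$ after $j$ players, and we let $R_T$ be the longest free prefix of $\rho$.

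\begin{framed}
\noindent The \textbf{delayed last trigger cost sharing mechanism (DLT-CS)} treats an order $\pi$ of a costly set as follows.
\begin{itemize}
\item \textbf{Case 1.} If $\pi$ has no leader, let $\pi^*=\pi$.
\item \textbf{Case 2.} If $\pi$ has a leader, move her $d$ places later, or to the end if fewer than $d$ players follow her. That is, if $\pi=\pi^k$, let $\pi^*=\pi^\ell$ with $\ell=\min\{k+d,n-1\}$.
\end{itemize}
The payer is $\last(\pi^*)$.
\end{framed}

The leader and the delay are recomputed after each arrival, from the players present at that time.

\begin{theorem}\label{thm:01}
DLT-CS is OIR, SF, and I4EA for all 0-1 valued monotone cost functions.
\end{theorem}

\begin{example}
In the game of Example~\ref{ex:abc}, every order has leader $A$ and delay $1$. The outcomes are listed below. The players $A,B,C$ pay in $4,1,1$ orders respectively, matching their Shapley values.
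\begin{center}
\begin{tabular}{l|cccccc}
$\pi$ & $ABC$ & $BAC$ & $BCA$ & $ACB$ & $CAB$ & $CBA$\\ \hline
marginal player & $A$ & $A$ & $C$ & $A$ & $A$ & $B$\\
$\last(\pi)$ & $A$ & $C$ & $A$ & $A$ & $B$ & $A$\\
$\pi^*$ & $BAC$ & $BCA$ & $BCA$ & $CAB$ & $CBA$ & $CBA$\\
payer & $C$ & $A$ & $A$ & $B$ & $A$ & $A$
\end{tabular}
\end{center}
\end{example}

\subsection{Proofs of Properties of DLT-CS}\label{sec:proofs}

We first record the structure of orders with a leader.

\begin{lemma}\label{lem:line}
Let $\pi=\pi^k$ have leader $s$.
\begin{enumerate}[(a)]
\item We have $k\ge a$, and the orders $\pi^a,\dots,\pi^{n-1}$ all have the same $a$, $s$, $\rho$, and $d$.
\item For $a\le j\le n-1$, we have $M(\pi^j)=R_{\min\{j,T\}}$, and $s$ is a trigger of this set.
\item $Q(R_b)=\{s\}$ exactly when $a\le b<a+d$.
\item If $k+d\ge n-1$, then $s$ pays. If $k+d\le n-2$, then $R_{a+d}\subseteq M(\pi^*)$, and both of these sets have at least two triggers.
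\end{enumerate}
\end{lemma}

\begin{proof}
Since $s\notin P_a$, we have $k\ge a$, and all the orders in (a) begin with the same $a$ players. These determine $a$ and $s$, and hence $\rho$ and $d$. This proves (a).

The set $Q(R_b)$ is empty for $b<a$ and for $b>T$. By~\eqref{eq:mono}, the sets $Q(R_a)\subseteq\dots\subseteq Q(R_T)$ form a chain starting at $\{s\}$. This gives (b) and (c).

For (d), if $k+d\ge n-1$, then $s$ is the final player of $\pi^*$ and a trigger of $M(\pi^*)$, so she pays. Suppose $k+d\le n-2$. If $T=n-1$, then no player of $\rho$ triggers any $R_b$, so $a+d=n$, a contradiction. Hence $T<n-1$, and the next player of $\rho$ is a second trigger of $R_T$. So $a+d\le T$ and $|Q(R_{a+d})|\ge2$. As also $a+d\le k+d=\ell$, the claim follows from (b) and~\eqref{eq:mono}.
\end{proof}

\subsubsection{OIR}

Let $\pi=\sigma y$ be an order of a costly set $N$. We show that the payer of $\pi$ is either $y$ or the payer of $\sigma$. Symbols without a superscript ``$-$'' refer to $\pi$. For $S\subseteq N-y$, the set of triggers of $S$ before $y$ arrives is $Q^-(S)=Q(S)-y$.

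Suppose first that $y\in Q(P_a)$. Either $y$ is the leader or there is no leader, and in both cases $\pi^*=\pi$. By~\eqref{eq:mono}, $y$ triggers $M(\pi)$, so she pays.

Now suppose that $y\notin Q(P_a)$. Then $N-y$ is costly, $\sigma$ has the same index $a$, and $Q^-(P_a)=Q(P_a)$. If $\pi$ has no leader, neither does $\sigma$, and Lemma~\ref{lem:last}(c) applies. Otherwise both orders have the same leader $s\ne y$, with the same number $k$ of predecessors. Let $d^-$ be the delay in $\sigma$. The prefixes of $\sigma$ without $s$ are $R_0,\dots,R_{n-2}$, so
\begin{equation}\label{eq:solo}
Q^-(R_b)=\{s\}\qquad\text{whenever } a\le b<a+d\text{ and }b\le n-2 .
\end{equation}
\begin{itemize}
\item \textbf{Case 1: $k+d\ge n-1$.} Then $s$ pays in $\pi$. By~\eqref{eq:solo}, $d^-\ge d-1$, so $k+d^-\ge n-2$. Since $\sigma$ has $n-1$ players, $s$ also pays in $\sigma$.
\item \textbf{Case 2: $k+d\le n-2$ and $y\in Q(R_{a+d})$.} Then $y$ is the final player of $\pi^*$. She triggers $M(\pi^*)$ by Lemma~\ref{lem:line}(d) and~\eqref{eq:mono}, so she pays.
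\item \textbf{Case 3: $k+d\le n-2$ and $y\notin Q(R_{a+d})$.} Then $Q^-(R_{a+d})=Q(R_{a+d})$ has at least two members. With~\eqref{eq:solo} and Lemma~\ref{lem:line}(c), this gives $d^-=d$. Therefore $\pi^*=\sigma^*y$, and Lemma~\ref{lem:last}(c) applies.
\end{itemize}

\subsubsection{SF}

Assume $N$ is costly. By Lemma~\ref{lem:last}(a), it is enough to find a bijection $\theta$ of $\Pi(N)$ such that the payer of $\pi$ is $\last(\theta(\pi))$.

Let $\theta$ fix the orders without a leader. By Lemma~\ref{lem:line}(a), the other orders are partitioned into classes $\{\pi^a,\dots,\pi^{n-1}\}$, and $d\le n-a$ is constant on each class. On such a class let $\theta$ be the cyclic shift
\[
\theta(\pi^k)=\begin{cases}\pi^{k+d}&\text{if }k+d\le n-1,\\ \pi^{k+d-(n-a)}&\text{if }k+d\ge n.\end{cases}
\]
In the first case $\theta(\pi^k)=(\pi^k)^*$. In the second case the payer is $s$, and the index $j=k+d-(n-a)$ satisfies $a\le j<a+d$. By Lemma~\ref{lem:line}(b) and (c), $s$ is then the only trigger of $M(\pi^j)=R_j$. So $\last(\theta(\pi^k))=s$, as required.

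\subsubsection{I4EA}

Let $i$ be the payer of $\pi$, and let $\pi'$ arise by moving $i$ one place later. We show that $i$ pays in $\pi'$.
\begin{itemize}
\item \textbf{Case 1: $\pi$ has no leader.} Then $|Q(M(\pi))|\ge|Q(P_a)|\ge2$. By Lemma~\ref{lem:last}(b), the prefixes $P_0,\dots,P_a$ are unchanged and $\last(\pi')=i$. So $\pi'$ has no leader, and $i$ pays.

\item \textbf{Case 2: $i$ is the leader.} Write $\pi=\pi^k$, so that $\pi'=\pi^{k+1}$ has the same leader and delay. If $k+1+d\ge n-1$, then $i$ pays in $\pi'$ by Lemma~\ref{lem:line}(d). Otherwise $M(\pi^*)$ has at least two triggers, and $(\pi')^*=\pi^{k+d+1}$ arises from $\pi^*=\pi^{k+d}$ by moving $i=\last(\pi^*)$ one place later. Lemma~\ref{lem:last}(b) shows that $i$ pays.

\item \textbf{Case 3: the leader is $s\ne i$.} By Lemma~\ref{lem:line}(d), $\ell=k+d\le n-2$. Since $s$ is a trigger of $M(\pi^*)$ and $i$ is the last one, $i$ comes after $s$ in $\pi^*$. The orders $\pi$ and $\pi^*$ agree in positions $\ell+2,\dots,n$, so the move exchanges two of these positions. It leaves $k$ and $R_0,\dots,R_\ell$ unchanged. As $a+d\le\ell$ and $|Q(R_{a+d})|\ge2$, the order $\pi'$ has the same leader and delay as $\pi$. Thus $(\pi')^*$ arises from $\pi^*$ by moving $i$ one place later. Since $M(\pi^*)$ has at least two triggers, Lemma~\ref{lem:last}(b) shows that $i$ pays.
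\end{itemize}
This completes the proof of Theorem~\ref{thm:01}.\qed

\section{Extension to General Cost Functions}\label{sec:general}

For a monotone $c$ and a threshold $t>0$, let $c^t(S)=1$ if $c(S)\ge t$, and $c^t(S)=0$ otherwise. Each $c^t$ is 0-1 valued and monotone, and $c=\int_0^\infty c^t\,dt$. Grouping equal functions in this integral gives the greedy monotone decomposition of~\cite{ge}.

\begin{definition}
The \textbf{extended mechanism eDLT-CS} is given by
\[
\bar\phi_i(N,c,\pi)=\int_0^\infty\phi_i^{\text{DLT-CS}}(N,c^t,\pi)\,dt .
\]
\end{definition}

So a player's share is the total length of the set of thresholds at which she is the payer. There may be exponentially many distinct functions $c^t$, but DLT-CS inspects the same coalitions for all of them. Define
\[
\mathcal M_m=\{P_k:0\le k\le m-1\}\cup\{P_k-\pi_j:1\le j<k\le m-1\},
\qquad |\mathcal M_m|=1+\binom m2 .
\]

\begin{theorem}\label{thm:main}
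The mechanism eDLT-CS is deterministic and anonymous, and it is OIR, I4EA, and SF for every monotone cost function. Moreover:
\begin{enumerate}[(i)]
\item It is oblivious. When $\pi_m$ arrives, it queries only the sets $M+\pi_m$ with $M\in\mathcal M_m$. This makes $(n^3+5n)/6$ queries in total.
\item The shares after each of the $n$ arrivals can be computed with $O(n^3\log n)$ operations in total.
\item The share of $\pi_m$ never exceeds $\bigl(1+\binom m2\bigr)\max_{S\subseteq P_{m-1}}\bigl(c(S+\pi_m)-c(S)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{OIR, I4EA, and SF.} There is exactly one payer at each $t\in(0,c(N)]$ and none above, so the shares are non-negative and sum to $c(N)$. Passing from $c$ to $c^t$ commutes with restricting to a subset of the players. The inequalities for OIR and I4EA therefore follow from Theorem~\ref{thm:01} by integration over $t$. So does SF, because $\SV_i(c)=\int_0^\infty\SV_i(c^t)\,dt$. The definition makes no use of the players' names.

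\medskip\noindent
\textbf{Queries.} For any player $s$, let $R^s_b$ consist of the first $b$ players of $\pi$ other than $s$. DLT-CS only needs to know whether sets of the form $R^s_b$ and $R^s_b+x$, with $x\notin R^s_b$, are costly. These include the sets $P_k$ and $P_k+x$ with $k<n$, by taking $s=\pi_n$.

Each nonempty $R^s_b$ is itself of the form $R^s_{b-1}+x$. A set $R^s_b+s$ equals $P_b+s$ or $P_{b+1}$. If $x=\pi_m\ne s$, then $x$ arrives after all of $R^s_b$, and $R^s_b\in\mathcal M_m$. So all the required sets are among those listed in (i). Their number is
\[
\sum_{m=1}^n\Bigl(1+\binom m2\Bigr)=n+\binom{n+1}3=\frac{n^3+5n}6 .
\]

\medskip\noindent
\textbf{Running time.} It suffices to describe the last arrival, that of $y=\pi_n$. Let $Y$ be the set of thresholds at which $y$ pays. By OIR for DLT-CS, every other threshold keeps its payer. We show that $Y$ is a union of $O(n^2)$ intervals that can be found with $O(n^2)$ operations.

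We maintain the numbers
\[
u_k=\max_{x\notin P_k}c(P_k+x)\quad(0\le k\le n-1),\qquad
v^s_b=\max_{x\notin R^s_b+s}c(R^s_b+x)\quad(s\in N,\ 0\le b\le n-2),
\]
together with a maximizer for each $u_k$. When $y$ arrives, each old entry is compared with one new value. The new entries are $u_{n-1}=c(N)$, $v^s_{n-2}=c(N-s)$, and $v^y_b$, which is the old $u_b$. The update thus takes $O(n^2)$ operations. By monotonicity, $u_k$ is non-decreasing in $k$ and $v^s_b$ is non-decreasing in $b$. Put $u_{-1}=0$.

Fix $a$ and a threshold $t\in(u_{a-1},u_a]$, and consider the game $c^t$. The set $P_a$ is free, as $c(P_a)\le u_{a-1}<t$, and it is the first prefix with a trigger. The stored maximizer $s$ of $u_a$ is one of its triggers. Let $k$ be the number of predecessors of $s$, and set
\[
\beta=\min\bigl(\{b:a\le b\le n-2,\ v^s_b\ge t\}\cup\{n\}\bigr),\qquad T=\max\{b:c(R^s_b)<t\}.
\]
For $a<b\le\min\{\beta,n-1\}$ we have $c(R^s_b)\le v^s_{b-1}<t$. Hence $R^s_b$ is free and triggered by $s$ for $a\le b\le\min\{\beta,n-1\}$, and among these sets only $R^s_\beta$ can have another trigger. It does have one if $\beta<n$. So there is no leader if $\beta=a$, and otherwise $s$ is the leader with delay $\beta-a$. In both cases $s$ has $\ell=\min\{k+\beta-a,n-1\}$ predecessors in $\pi^*$, and
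\[
M(\pi^*)=R^s_{\min\{\ell,T\}} .
\]

Merging the sorted lists $(v^s_b)_b$ and $(c(R^s_b))_b$ cuts $(u_{a-1},u_a]$ into $O(n)$ intervals on which $\beta$ and $T$ are constant, and takes $O(n)$ operations. On each of these intervals, exactly one of the following holds.
\begin{itemize}
\item We have $y=s$. Then $y$ is the final player of $\pi^*$ and a trigger, so she pays throughout.
\item We have $y\ne s$ and $\ell=n-1$. Then $s$ pays throughout.
\item We have $y\ne s$ and $\ell\le n-2$. Then $y$ is the final player of $\pi^*$, and she pays exactly when $t\le c(M(\pi^*)+y)$.
\end{itemize}
Each interval contributes at most one interval to $Y$. Ranging over $a$ proves the claim about $Y$.

We store the partition of $(0,c(N)]$ into intervals labeled by their payers in a balanced search tree. Assigning an interval to $y$ creates $O(1)$ stored intervals and deletes those it covers. The shares are adjusted by the corresponding lengths. Over all arrivals, $O(n^3)$ intervals are created, and each is deleted at most once. This proves (ii). All endpoints are $0$ or queried values, so the numbers involved also have polynomial size when the costs are rational.

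\medskip\noindent
\textbf{Size of shares.} At each $t\in Y$, the newcomer $y$ triggers $M(\pi^*)$, and by the description above this set lies in $\mathcal M_n$. Therefore
\[
Y\subseteq\bigcup_{M\in\mathcal M_n}\bigl(c(M),\,c(M+y)\bigr].
\]
This bounds her share on arrival, and by OIR it bounds all her later shares. Applying this to each prefix proves (iii).
\end{proof}

\section{Lower Bounds on the Number of Queries}\label{sec:lower}

\subsection{The Generalized Shuffle Mechanisms}

The mechanisms eGSFS-CS of~\cite{zhang} sum the outcomes of a shuffle rule over the level sets $c^t$, weighted as in Section~\ref{sec:general}. For each level set they maintain an image ordering of the players, whose marginal player pays. A newcomer who can be inserted as the marginal player is inserted at the earliest position that achieves this. Any other newcomer is inserted before the current marginal player, if there is one, at a position chosen by so-called coordinate functions.

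\begin{proposition}\label{prop:old}
Let $N=\{1,\dots,n\}$, $\pi=[1,\dots,n]$, and $w(S)=\sum_{i\in S}2^{n-i}$. For any coordinate functions, eGSFS-CS charges player $n$ the amount $2^{n-1}$ in the game $(N,w,\pi)$, although all her marginal costs are $1$. Any deterministic algorithm that computes this mechanism makes $2^n-1$ queries on this game.
\end{proposition}

\begin{proof}
Consider more generally $c(S)=f(w(S))$, with $f$ strictly increasing and $f(0)=0$. Its level sets are indexed by $\tau\in\{1,\dots,2^n-1\}$. At level $\tau$, a set is costly if $w(S)\ge\tau$, and this level has weight $f(\tau)-f(\tau-1)$.

Fix $\tau$, and let $L$ be the longest free prefix of the image ordering. If $L+i$ is free when $i$ arrives, then $i$ cannot be made marginal, and $L$ becomes $L+i$. Otherwise $i$ becomes the marginal player. She is lighter than every member of $L$, so $w(L'+i)<w(L)<\tau$ for every proper subset $L'$ of $L$. She is therefore inserted right after $L$, and $L$ is unchanged.

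Thus $L$ greedily follows the binary expansion of $\tau-1$, and $w(L)=2\lfloor(\tau-1)/2\rfloor$ when player $n$ arrives. She pays exactly when $\tau$ is odd, so her share is
\[
\sum_{\tau\text{ odd}}\bigl(f(\tau)-f(\tau-1)\bigr)=\sum_{S\subseteq N-n}\bigl(c(S+n)-c(S)\bigr).
\]
For $c=w$ this is $2^{n-1}$. Raising $w(S)$ by $1/2$ for a single nonempty $S$ gives another function of the form above and changes the share by $\pm1/2$. So every nonempty $S$ must be queried.
\end{proof}

\subsection{Oblivious Mechanisms}

The cubic term in Theorem~\ref{thm:main} comes from prefixes with one player removed and a later player added. Many of these sets are unavoidable.

\begin{theorem}\label{thm:lower}
An oblivious mechanism that is OIR, I4EA, and SF for all 0-1 valued monotone cost functions makes $\Omega(n^{5/2})$ queries on $n$ players.
\end{theorem}

\begin{proof}
Fix $m\ge3$ and $1\le b\le m-2$. For $1\le j\le b$ let
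\[
F_j=\bigl(\{1,\dots,b+1\}\setminus\{j+1\}\bigr)\cup\{m\},
\]
and put $H=\{j:F_j\in\mathcal F_m\}$ and $h=|H|$. We prove that $h(h+1)\ge b$, which gives $h\ge\sqrt b-1$. The sets $F_j$ are distinct for distinct triples $(m,b,j)$, so
\[
|\mathcal F_n|\ge\sum_{m=3}^n\sum_{b=1}^{m-2}(\sqrt b-1)=\Omega(n^{5/2}).
\]

Take $m$ players, consisting of a set $M$ of $b$ players, a player $s$, and a nonempty set $X$. Fix $v\in M$ and $z\in X$. Let $S$ be costly if $\{v,s\}\subseteq S$, or if $M\subseteq S$ and $S\cap X\ne\emptyset$. For an order $\mu$ of $M$ and $0\le j\le b$, let $\mu^j$ be $\mu$ with $s$ inserted after $j$ players. Let $\alpha_j(\mu)$ be the share of $z$ in the order $\mu^jz$ of $N_0=M+s+z$.

\medskip\noindent
\textbf{Step 1: if $j\ge1$ and $\alpha_j(\mu)>0$, then $j\in H$.}
Let the rest of $X$ arrive after $\mu^jz$. The total cost stays $1$ and the shares of $M+s$ do not rise, so some $x\in X$ has a positive share at the end. By I4EA she still has a positive share when moved to position $m$.

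Now compare $c$ with $c'(S)=c(S-x)$, in which $x$ is null and pays $0$. The two functions differ only at $M+x$. In the order just constructed, this set occupies the positions $F_j$. Hence $F_j\in\mathcal F_m$.

\medskip\noindent
\textbf{Step 2: bounding the shares of $z$.}
We work in the game restricted to $N_0$. Every set without $v$ is free, so on arrival $v$ pays exactly her marginal cost. By OIR her final share is at most this amount in every order. By SF it is then equal to this amount in every order.

Let $v$ be the $a$-th player of $\mu$. If $j<a$, then $v$ pays $1$ in $\mu^jz$, so $\alpha_j(\mu)=0$. Suppose $j\ge a$. Then $v$ pays $0$, and the other members of $M$ pay $0$ because they are null in the game on $M+s$. So $s$ pays $1-\alpha_j(\mu)$ in $\mu^jz$, and I4EA for $s$ gives
\[
\alpha_a(\mu)\ge\alpha_{a+1}(\mu)\ge\dots\ge\alpha_b(\mu).
\]
By Step 1, $\alpha_j(\mu)>0$ now implies $\{a,\dots,j\}\subseteq H$. Let $r(a)$ be the number of consecutive integers in $H$ starting at $a$, with $r(a)=0$ if $a\notin H$. Since shares are at most $1$, we obtain $\sum_{j=0}^b\alpha_j(\mu)\le r(a)$.

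In the order $\mu zs$, player $z$ pays at most $\alpha_b(\mu)\le r(a)$, by I4EA. In every remaining order of $N_0$, some member of $M$ arrives after $z$. Then $z$ is null in the game at her arrival, and she pays $0$ from then on.

\medskip\noindent
\textbf{Step 3: counting.}
Player $z$ is marginal in exactly the $b!$ orders $\mu zs$. By SF, her shares over all orders of $N_0$ sum to $b!$. Each value of $a$ occurs for $(b-1)!$ orders $\mu$, and $\sum_ar(a)\le h(h+1)/2$. Therefore
\[
b!\le(b-1)!\sum_{a=1}^b2r(a)\le(b-1)!\,h(h+1),
\]
which is the required inequality.
\end{proof}

\section{Discussion}

For monotone costs, OIR, I4EA, and SF can be achieved together, exactly and in polynomial time, although the Shapley values themselves are never computed. The shuffle rules of~\cite{zhang} can exclude a different subset of the earlier players at every threshold. DLT-CS needs to set aside only one player, and this keeps the number of relevant coalitions small.

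Several questions remain. We have not determined the optimal number of queries. For oblivious mechanisms it lies between $\Omega(n^{5/2})$ and $O(n^3)$, and for adaptive mechanisms we know no lower bound beyond the trivial one query per arrival. Also, our delay counts positions, so a null player can influence who pays, although she never pays herself. In Example~\ref{ex:abc}, $A$ pays in $[B,A,C]$, while $C$ pays in $[B,A,Z,C]$ for a null player $Z$. It would be interesting to know whether a polynomial time mechanism can be made independent of null players. Finally, the other question of~\cite{zhang}, a characterization of all mechanisms for 0-1 valued games, is not addressed here.

\end{document}
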